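\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\Ga}{\Gamma}
\newcommand{\K}{\mathbf{K}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\VO}{\mathrm{VO}}
\newcommand{\GF}{\mathrm{GF}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{The finite exactly $k$-set-homogeneous graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph is exactly $k$-set-homogeneous if isomorphic induced subgraphs with exactly $k$ vertices are equivalent under its automorphism group. Li, Yin and Zhou proved that a finite graph which has this property for every order up to $k$ is $k$-homogeneous. We remove the assumption on the smaller orders and classify, for each $k\ge2$, the exactly $k$-set-homogeneous graphs with more than $3k$ vertices. Up to complement, they are the $k$-homogeneous graphs, three sporadic graphs and eight explicit families. The bound $3k$ cannot be lowered. For vertex-primitive graphs of large order $n$, we show that the single order $k$ forces $k$-homogeneity whenever $2\le k\le(\frac12-\varepsilon)n$, and that the constant $\frac12$ is best possible.
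\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the following problem, in which graphs are finite and simple.

\medskip
\noindent{\bf Problem A.} Given $k\ge2$, determine the graphs whose automorphism group is transitive on the induced subgraphs of each isomorphism type with exactly $k$ vertices.
\medskip

Three symmetry conditions will be compared.

\begin{definition}
Let $\Ga$ be a graph and $k$ a positive integer.
\begin{itemize}
\item[(1)] $\Ga$ is \emph{$k$-homogeneous} if every isomorphism between induced subgraphs with at most $k$ vertices is the restriction of an automorphism. It is \emph{homogeneous} if this holds for every $k$.
\item[(2)] $\Ga$ is \emph{exactly $k$-set-homogeneous} if any two sets of $k$ vertices which induce isomorphic subgraphs lie in one orbit of $\Aut(\Ga)$.
\item[(3)] $\Ga$ is \emph{$k$-set-homogeneous} if it is exactly $j$-set-homogeneous for all $j\le k$.
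\end{itemize}
\end{definition}

Gardiner~\cite{Gardiner} determined the homogeneous graphs, and Ronse~\cite{Ronse} showed that a graph satisfying (2) for every $k$ is homogeneous. Cameron~\cite{Cameron} proved that $5$-homogeneous graphs are homogeneous, and Cameron and Macpherson~\cite{CM} listed the $3$-homogeneous graphs. Recently, Li, Yin and Zhou~\cite{LYZ} proved that (1) and (3) are equivalent for each $k$.

These results all assume symmetry at every order up to $k$. For permutation groups such an assumption is redundant: by Livingstone and Wagner~\cite{LW}, a group of degree $n\ge2k$ which is transitive on $k$-sets is transitive on $j$-sets for all $j\le k$. This suggests a sharper form of Problem~A.

\medskip
\noindent{\bf Problem B.} For which $n$ and $k$, and with which exceptions, is an exactly $k$-set-homogeneous graph of order $n$ already $k$-homogeneous?
\medskip

Some bound on $k$ is needed. By M\"uller~\cite{Muller}, in almost all graphs of order $n$ the induced subgraphs with at least $(\frac12+\varepsilon)n$ vertices are pairwise non-isomorphic, so that (2) holds vacuously for such $k$.

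Condition (2) appears in \cite{HP} under the name \emph{$k$-S-transitive}. The closest earlier result appears to be that of Ahlman~\cite{Ahlman}, who classified the countably infinite graphs in which every isomorphism between sufficiently large finite induced subgraphs extends to an automorphism. He notes that for finite graphs only partial results, such as those of Chia and Kok, were known even for that stronger condition.

We solve Problems A and B for all graphs with $n>3k$. We write $\K_n$ and $\C_n$ for the complete graph and the cycle, $s\K_b$ for the union of $s$ disjoint copies of $\K_b$, and $\K_{s[b]}$ for the complement of $s\K_b$. The vertex sets of the $s$ copies are the \emph{blocks} of these last two graphs. The Cartesian product is denoted by $\square$.

\begin{definition}
The \emph{join} $\Delta_1\vee\Delta_2$ of graphs on disjoint vertex sets $X$ and $Y$ is obtained by adding all edges between $X$ and $Y$. If $\Delta_1$ is $s\K_a$ or $\K_{s[a]}$, with blocks $X_1,\dots,X_s$, and $\Delta_2=s\K_b$, with blocks $Y_1,\dots,Y_s$, then the \emph{deleted join} $\Delta_1*\Delta_2$ is obtained from the join by deleting, for each $i$, the edges between $X_i$ and $Y_i$.
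\end{definition}

\begin{theorem}\label{main}
Let $k\ge2$, and let $\Ga$ be a graph with more than $3k$ vertices. Then $\Ga$ is exactly $k$-set-homogeneous if and only if, up to complement, one of the following holds:
\begin{itemize}
\item[\rm(1)] $\Ga$ is $k$-homogeneous;
\item[\rm(2)] $k=5$ and $\Ga$ is $\K_4\square\K_4$ or the Clebsch graph, or $k\in\{7,8\}$ and $\Ga$ is the Schl\"afli graph;
\item[\rm(3)] $\Ga$ is a graph in Table~\ref{tab}, and $k\ge k_0$.
\end{itemize}
If $\Ga$ is vertex-transitive, then only Lines 1 and 2 are needed in {\rm(3)}. If $\Ga$ is vertex-primitive, then {\rm(3)} may be omitted.
\end{theorem}

\begin{table}[ht]
\caption{The infinite families. Here $s\ge3$ and $r,a,b\ge1$.}\label{tab}
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{clll}
\hline
\text{Line}&\Ga&\text{Condition}&k_0\\ \hline
1&s\K_b\vee s\K_b&&2b-1\\
2&s\K_b*s\K_b&&4b-1\\
3&r\K_a\vee s\K_b&(r,a)\ne(s,b)&\max\{a+b,\ 2\min\{r,s\}\min\{a,b\}\}\\
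4&\K_{r[a]}\vee s\K_b&r,a\ge2&(r-1)a+\max\{b+1,\ 2\min\{a,s\}\}\\
5&\C_5\vee s\K_b&&5\text{ if }b=1,\text{ otherwise }\max\{6,b+3\}\\
6&(\K_3\square\K_3)\vee s\K_b&&6\text{ if }b=1,\text{ otherwise }\max\{9,b+5\}\\
7&s\K_a*s\K_b&a\ne b&\max\{2a+2b,\ 2s\min\{a,b\}\}\\
8&\K_{s[a]}*s\K_b&&(s-2)a+2b+1\\ \hline
\end{array}
\]
\end{table}

\noindent{\bf Remarks on Theorem~\ref{main}.}
(a) For $n>3k$, the theorem replaces the $k$ hypotheses in the main theorem of \cite{LYZ} by the last one alone. Neither regularity nor vertex-transitivity is assumed. The theorem of \cite{LYZ} is an ingredient of the proof, which therefore depends on the classification of finite simple groups.

(b) Up to complement, Ahlman's non-homogeneous graphs are Lines 1--6 with $s$ infinite. When $X$ and $Y$ are given different colours, the graphs in Table~\ref{tab} become homogeneous coloured graphs. Such graphs were classified by Heinrich, Schneider and Schweitzer~\cite{HSS}; we do not use that classification.
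\medskip

For vertex-primitive graphs we can go almost up to M\"uller's threshold.

\begin{theorem}\label{prim}
For each $\varepsilon>0$ there is $n_0$ with the following property. If $\Ga$ is a vertex-primitive graph of order $n\ge n_0$ and $2\le k\le(\frac12-\varepsilon)n$, then $\Ga$ is exactly $k$-set-homogeneous if and only if it is $k$-homogeneous.
\end{theorem}

The bounds in both theorems are sharp. Theorem~\ref{main} fails at $n=3k$, and fails infinitely often at $n=3k-3$, while the conclusion of Theorem~\ref{prim} fails infinitely often at $n=2k+1$.

\begin{proposition}\label{sharp}
\leavevmode
\begin{itemize}
\item[\rm(1)] The line graph of $\K_6$ is exactly $5$-set-homogeneous, and $\K_3\square\K_m$ is exactly $(m+1)$-set-homogeneous for $m\ge10$. None of these examples satisfies the conclusion of Theorem~\ref{main}.
\item[\rm(2)] For each $m\ge2$ there is a vertex-primitive graph of order $2k+1=4^m-1$ which is exactly $k$-set-homogeneous but not $k$-homogeneous.
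\end{itemize}
\end{proposition}

We do not classify the remaining graphs with $n\le3k$.

Section~\ref{sec:red} divides the proof of Theorem~\ref{main} into two cases, which are settled in Sections~\ref{sec:nofar} and~\ref{sec:sides}. The values $k_0$ are found in Section~\ref{sec:table}. Theorem~\ref{prim} and Proposition~\ref{sharp} are proved in Section~\ref{sec:prim}, and the proof of Theorem~\ref{main} is assembled in Section~\ref{sec:proof}.

\section{A reduction to two cases}\label{sec:red}

We use the following known results. For the graphs in part (3) and their parameters, see \cite{BVM}.

\begin{theorem}\label{known}
\leavevmode
\begin{itemize}
\item[\rm(1)] {\rm\cite[Theorem 1.2]{LYZ}} For each $k$, every $k$-set-homogeneous graph is $k$-homogeneous.
\item[\rm(2)] {\rm\cite{Cameron,Gardiner}} Every $5$-homogeneous graph is homogeneous. The homogeneous graphs are $s\K_b$, $\K_{s[b]}$, $\C_5$ and $\K_3\square\K_3$.
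\item[\rm(3)] {\rm\cite{CM}} Up to complement, a $3$-homogeneous graph which is not homogeneous is $\K_m\square\K_m$ with $m\ge4$, an affine polar graph $\VO^\pm_{2m}(2)$ with $m\ge2$, an elliptic orthogonal graph $\Ga(\mathrm O_6^-(q))$, the Higman--Sims graph or the McLaughlin graph.
\item[\rm(4)] {\rm\cite{Gottlieb,Kantor}} Let $A$ be a finite set and $0\le i\le t\le|A|-i$. If a real function on the $i$-subsets of $A$ has sum zero over the $i$-subsets of each $t$-subset of $A$, then it is zero.
\end{itemize}
\end{theorem}

Let $\Ga$ be a graph with vertex set $V$, and put $n=|V|$ and $G=\Aut(\Ga)$. Subsets of $V$ are \emph{equivalent} if they lie in one $G$-orbit. We write $\Ga[S]$ for the subgraph induced on $S$, and $T+u$ for $T\cup\{u\}$. For distinct vertices $u,v$, put
\[
A(u,v)=\{w\in V\setminus\{u,v\}\mid w\text{ is adjacent to both or neither of }u,v\},
\]
and $\alpha(u,v)=|A(u,v)|$. Neither $G$ nor $A(u,v)$ changes when $\Ga$ is replaced by its complement.

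For $H\le G$, call $u$ and $v$ \emph{$j$-exchangeable under $H$} if $T+u$ and $T+v$ lie in one $H$-orbit for every $(j-1)$-subset $T$ of $A(u,v)$. We omit $H$ when $H=G$. Since $\Ga[T+u]\cong\Ga[T+v]$ for such $T$, any two vertices of an exactly $k$-set-homogeneous graph are $k$-exchangeable.

The next lemma passes from $k$ to smaller orders. The use of inclusion matrices for such a descent goes back to Pouzet~\cite{Pouzet}. The device of exchanging two vertices over a set on which they agree is also used by Ahlman~\cite{Ahlman}.

\begin{lemma}\label{descent}
Let $1\le j\le\ell$. If $u,v$ are $\ell$-exchangeable under $H$ and $\alpha(u,v)\ge\ell+j-2$, then they are $j$-exchangeable under $H$.
\end{lemma}

\begin{proof}
Let $\chi$ be the characteristic function of an $H$-orbit $O$ on $j$-sets. For a $(j-1)$-subset $T$ of $A(u,v)$, put $h(T)=\chi(T+u)-\chi(T+v)$. If $S$ is an $(\ell-1)$-subset of $A(u,v)$, then $S+u$ and $S+v$ contain equally many members of $O$. The members inside $S$ cancel, so $\sum_{T\subseteq S}h(T)=0$. By Theorem~\ref{known}(4), $h=0$. As $O$ is arbitrary, the lemma follows.
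\end{proof}

\begin{lemma}\label{global}
If any two vertices of a graph are $j$-exchangeable for all $j\le t$, then the graph is $t$-homogeneous.
\end{lemma}

\begin{proof}
Let $1\le j\le t$, and assume inductively that the graph is $(j-1)$-homogeneous. Let $\phi\colon S\to S'$ be an isomorphism between induced subgraphs of order $j$, and let $u\in S$. Some automorphism $g$ agrees with $\phi$ on $S\setminus\{u\}$. Then $S^g=T+u^g$ and $S'=T+\phi(u)$ for a set $T$ in which $u^g$ and $\phi(u)$ have the same neighbours. Hence $S^g$ and $S'$ are equivalent. So the graph is $j$-set-homogeneous, and it is $j$-homogeneous by Theorem~\ref{known}(1).
\end{proof}

\begin{lemma}\label{triple}
For distinct vertices $u,v,w$ we have $\alpha(u,v)+\alpha(v,w)+\alpha(u,w)\ge n-2$. The sum is at least $n$ if $\{u,v,w\}$ is a triangle, or if $u,v,w$ have a common neighbour.
\end{lemma}

\begin{proof}
Every other vertex contributes $3$ to the sum if it is adjacent to all or none of $u,v,w$, and contributes $1$ otherwise. The vertices $u,v,w$ together contribute $3$ if they form a clique or a coclique, and $1$ otherwise.
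\end{proof}

\begin{hypothesis}\label{hyp}
The graph $\Ga$ is exactly $k$-set-homogeneous, with $k\ge2$ and $n\ge3k+1$. Distinct vertices $u,v$ are called \emph{far} if $\alpha(u,v)\le k-1$, and \emph{near} otherwise.
\end{hypothesis}

Under this hypothesis, Lemma~\ref{triple} and the cases $j=2$ and $j=1$ of Lemma~\ref{descent} give three facts.
\begin{itemize}
\item[(F1)] No three vertices are pairwise far.
\item[(F2)] If $u,v$ are near and $w\in A(u,v)$, then $\{w,u\}$ and $\{w,v\}$ are equivalent.
\item[(F3)] If $u,v$ lie in different $G$-orbits, then $\alpha(u,v)\le k-2$.
\end{itemize}

\begin{proposition}\label{reduction}
Under Hypothesis~\ref{hyp}, either there is no far pair, or $V$ has a partition into two non-empty sets $X$ and $Y$ such that the far pairs are precisely the pairs meeting both. In the latter case, $G$ either is transitive or has orbits $X$ and $Y$.
\end{proposition}

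\begin{proof}
If $G$ is intransitive, then (F1) and (F3) show that it has exactly two orbits, and that these form the required partition. So assume that $G$ is transitive and that a far pair exists.

Let $F(x)$ be the set of vertices far from $x$, and put $f=|F(x)|$ and $z=n-2f$. For a far pair $\{x,y\}$, let $Z(x,y)$ be the set of vertices near to both $x$ and $y$. By (F1), $V$ is the disjoint union of $F(x)$, $F(y)$ and $Z(x,y)$, so $|Z(x,y)|=z$. If $z=0$, then $F(x)$ and $F(y)$ form the required partition, since each has size $f$ and contains no far pair. Suppose that $z>0$.

Let $w\in Z(x,y)$. If $x\in A(w,y)$, then $\{x,w\}$ is equivalent to the far pair $\{x,y\}$ by (F2), which is false. Likewise $y\notin A(w,x)$. Therefore:
\begin{itemize}
\item[($\dagger$)] a vertex of $Z(x,y)$ is adjacent to neither of $x,y$ if $\{x,y\}$ is an edge, and to both otherwise.
\end{itemize}
Let $e$ be the number of near neighbours of a vertex, and $e'$ the number of near non-neighbours.

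\smallskip
\noindent{\bf Step 1.} \emph{Far edges and far non-edges do not both occur.}

Let $\{x,y\}$ be a far edge, let $w\in Z(x,y)$, and let $t$ be a near neighbour of $w$. Then $t\notin\{x,y\}$. If $t$ were far from $x$, then $w\in Z(t,x)$ would be adjacent to $t$ and not to $x$, contrary to ($\dagger$). The same holds for $y$, so $t\in Z(x,y)$. Thus $e+1\le z$, while $z\le e'$ by ($\dagger$). In the same way, a far non-edge gives $e'<e$. This proves Step~1.

\smallskip
Passing to the complement if necessary, we may now assume that every far pair is an edge. Let $\{x,y\}$ be far, and let $M$ be the set of non-neighbours of $x$, so that $|M|=f+z-1-e$. By ($\dagger$), the near neighbours of $x$ lie in $F(y)$. Since $F(y)$ also contains $x$ and misses $F(x)$,
\begin{equation}\label{e1}
|F(y)\cap M|=f-1-e\quad\text{for all }y\in F(x).
\end{equation}
The common neighbours of $x$ and $y$ are the near neighbours of $x$ together with those of $y$, and their common non-neighbours form $Z(x,y)$. Hence
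\begin{equation}\label{e2}
z+2e=\alpha(x,y)\le k-1\le\tfrac13(2f+z-4),\quad\text{and so}\quad f\ge z+3e+2.
\end{equation}

\noindent{\bf Step 2.} $|M|\ge2(f-1-e)$.

Suppose first that all non-edges are equivalent. Then $\mu=|F(u)\cap F(w)|$ is the same for all non-edges $\{u,w\}$. For $w\in Z(x,y)$, the set $F(w)$ meets each of the disjoint sets $F(x)$ and $F(y)$ in $\mu$ vertices, so $2\mu\le f$. Double counting with \eqref{e1} gives $f(f-1-e)=\mu|M|\le f|M|/2$, as required.

Otherwise, fix an orbit $O$ on non-edges, and put $M_1=\{w\in M\mid\{x,w\}\in O\}$ and $M_2=M\setminus M_1$. Both sets are non-empty, as $G$ is transitive. By (F2), every vertex of $M_1$ is far from every vertex of $M_2$. Take $w\in M_i$. If $F(x)\cap F(w)$ were empty, then $x$ and $w$ would have at most $z$ common non-neighbours and at most $2e$ common neighbours, and by \eqref{e2} they would form a far non-edge. So there is $y\in F(x)\cap F(w)$. By (F1), $F(y)\cap M\subseteq M_i$. Hence $|M_i|\ge f-1-e$ for $i=1,2$, and Step~2 follows.

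\smallskip
Step 2 says that $f\le z+1+e$, which contradicts \eqref{e2}.
\end{proof}

\section{Graphs with no far pair}\label{sec:nofar}

This section accounts for parts (1) and (2) of Theorem~\ref{main}. Recall that $\VO^\pm_{2m}(2)$ has as vertices the vectors of a non-degenerate quadratic space $(W,Q)$ of dimension $2m$ and type $\pm$ over $\GF(2)$, with distinct $u,v$ adjacent when $Q(u+v)=0$. In particular, $\VO_4^+(2)$ is the complement of $\K_4\square\K_4$, and $\VO_4^-(2)$ is the Clebsch graph. The graph $\Ga(\mathrm O_6^-(2))$ joins orthogonal non-zero singular vectors in a space of dimension $6$ and minus type. It is the complement of the Schl\"afli graph.

\begin{proposition}\label{nofar}
Under Hypothesis~\ref{hyp}, if there is no far pair, then Theorem~\ref{main}{\rm(1)} or {\rm(2)} holds up to complement.
\end{proposition}

\begin{proof}
Assume that $\Ga$ is not $k$-homogeneous. By Lemmas~\ref{descent} and~\ref{global}, $\Ga$ is $2$-homogeneous. A disconnected $2$-homogeneous graph is $s\K_b$, which is homogeneous. So $\Ga$ and its complement are connected and strongly regular. Let $\Ga$ have parameters $(n,d,\lambda,\mu)$.

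We claim that $\alpha(u,v)\ge n/3$ for all pairs. By complementation, it suffices to treat an edge $\{u,v\}$. If $\lambda>0$, apply Lemma~\ref{triple} to a triangle. Let $\lambda=0$. Then $\alpha(u,v)=n-2d$, and this is positive, so some vertex $w$ is adjacent to neither $u$ nor $v$. It has $\mu$ common neighbours with each of them, and these two sets are disjoint, so $d\ge2\mu$. Hence
\[
n=1+d+d(d-1)/\mu\ge3d-1,
\]
with equality only if $d=2\mu$. In that case the non-principal eigenvalues are the roots of $\xi^2+\mu\xi-\mu$. These are irrational, so they have equal multiplicities. The trace then gives $d=(n-1)\mu/2$, that is, $n=5$, which is false. Thus $n\ge3d$, and the claim follows.

Consequently $\alpha(u,v)\ge k+1$ for all pairs. So any two vertices are $j$-exchangeable for $j\le\min\{k,3\}$, as well as for $j=k$. By Lemma~\ref{global}, $k\ge5$ and $\Ga$ is $3$-homogeneous. Since $\Ga$ is not $5$-homogeneous, Lemmas~\ref{descent} and~\ref{global} provide a pair with
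\begin{equation}\label{e3}
\alpha(u,v)\le k+2\le(n+5)/3.
\end{equation}
The values of $\alpha$ on edges and non-edges are $n-2d+2\lambda$ and $n-2-2d+2\mu$. For $\VO_{2m}^\pm(2)$ we note instead that $w\mapsto Q(w+u)+Q(w+v)$ is a non-constant affine function, whose zeros other than $u,v$ lie in $A(u,v)$. For the graphs of Theorem~\ref{known}(3) we obtain:
\[
\begin{array}{llll}
\hline
\Ga&n&(d,\lambda,\mu)&\min\alpha\\ \hline
\K_m\square\K_m&m^2&(2m-2,m-2,2)&m^2-4m+6\\
\VO_{2m}^\pm(2)&4^m&&\ge n/2-2\\
\Ga(\mathrm O_6^-(q))&(q+1)(q^3+1)&(q^3+q,q-1,q^2+1)&q^4-q^3+q-1\\
\text{Higman--Sims}&100&(22,0,6)&56\\
\text{McLaughlin}&275&(112,30,56)&111\\ \hline
\end{array}
\]
Now \eqref{e3} leaves only $\K_4\square\K_4$, $\VO_4^\pm(2)$ and $\Ga(\mathrm O_6^-(2))$. If $n=16$, then $k=5$. If $n=27$, then $9\le k+2$ and $3k<27$, so $k\in\{7,8\}$.
\end{proof}

\begin{lemma}\label{sporadic}
The graphs $\VO_4^\pm(2)$ are exactly $5$-set-homogeneous, and $\Ga(\mathrm O_6^-(2))$ is exactly $k$-set-homogeneous for every $k\ge7$.
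\end{lemma}

\begin{proof}
Let $\beta$ be the polar form of $Q$. We use Witt's theorem, that an isometry between subspaces of $W$ extends to an isometry of $W$. For $S\subseteq W$, let $R(S)$ be the subspace of singular vectors in $\langle S\rangle\cap S^\perp$.

Let $\phi\colon S\to S'$ be a bijection preserving $Q$ and $\beta$. For $I\subseteq S$, we have $\sum_{u\in I}u\in R(S)$ if and only if $\sum_{u\in I}\phi(u)\in R(S')$. So $\phi$ induces an isometry $\langle S\rangle/R(S)\to\langle S'\rangle/R(S')$. If $R(S)=R(S')=0$, then $\phi$ extends to an isometry of $W$.

\smallskip
\noindent{\bf Case 1.} Let $\phi\colon S\to S'$ be an isomorphism between subgraphs of order $5$ of $\VO_4^\pm(2)$. After translations, $0\in S$ and $\phi(0)=0$, so $\phi$ preserves $Q$ and $\beta$. The span of $S$ is $W$, or $z^\perp$ with $Q(z)=1$, or $z^\perp$ with $z\ne0$ and $Q(z)=0$. The dimension of $\langle S\rangle/R(S)$ is $4$, $3$ or $2$, respectively, so $S'$ is of the same kind as $S$. In the first two cases $R(S)=R(S')=0$, and we are done.

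In the third case, the isometry of the quotients lifts to the spans. By Witt's theorem, we may therefore assume that $\langle S'\rangle=z^\perp$ and that $\phi(u)\in\{u,u+z\}$ for all $u\in S$. Then each of the four cosets of $\langle z\rangle$ in $z^\perp$ meets $S$ and $S'$ in equally many points. As $|S|=5$, at most three cosets meet $S$ in a single point. For each affine function $h\colon z^\perp/\langle z\rangle\to\GF(2)$, the map $u\mapsto u+h(u)z$ is an isometry of $z^\perp$ followed by a translation, so it extends to an automorphism of the graph. Since $h$ may be prescribed on any three cosets, one of these maps sends $S$ to $S'$.

\smallskip
\noindent{\bf Case 2.} Let $\phi\colon S\to S'$ be an isomorphism between subgraphs of order $k\ge7$ of $\Ga(\mathrm O_6^-(2))$. It preserves $Q$ and $\beta$, so by symmetry we may assume that $R(S)$ contains some $z\ne0$. The vertices in $z^\perp$ are $z$ and five pairs $\{u_i,u_i+z\}$, and they induce $\K_1\vee5\K_2$. The set $S$ meets at least three of these pairs and contains at least one, say $\{u,u+z\}$. The vector $\phi(u)+\phi(u+z)$ is non-zero, singular and orthogonal to $S'$. By Witt's theorem we may assume that it is $z$, so that $S'\subseteq z^\perp$ too.

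Now $z\in S$ if and only if $\Ga[S]$ is connected. So the isomorphism type of $\Ga[S]$ determines whether $z\in S$, and how many pairs meet $S$ in one and in two vertices. The stabiliser of $z$ induces $\mathrm O_4^-(2)\cong\mathrm S_5$ on the pairs, so we may assume that each pair meets $S$ and $S'$ in equally many vertices. At most four pairs meet $S$ in one vertex. Any four of the $u_i$ are independent modulo $z$, since they are pairwise non-orthogonal. Hence some isometry $u\mapsto u+h(u)z$ of $z^\perp$, with $h$ linear on $z^\perp/\langle z\rangle$, sends $S$ to $S'$. It extends to $W$.
\end{proof}

\section{Graphs with two sides}\label{sec:sides}

Throughout this section, Hypothesis~\ref{hyp} holds and $V$ has a partition into \emph{sides} $X$ and $Y$ as in Proposition~\ref{reduction}. Our aim is the following result.

\begin{proposition}\label{sides}
Up to complement and interchange of the sides, $\Ga$ is a join or deleted join in Table~\ref{tab}, formed on the sets $X$ and $Y$.
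\end{proposition}

The group $G$ preserves $\{X,Y\}$, and the subgroup $H$ fixing $X$ and $Y$ is transitive on each side. Put $\Delta_1=\Ga[X]$ and $\Delta_2=\Ga[Y]$. Let $\Delta_i$ have order $n_i$ and valency $d_i$, and put $\bar d_i=n_i-1-d_i$. Let $p$ be the proportion of pairs in $X\times Y$ which are adjacent. Passing to the complement, we assume that $p\ge\frac12$. Counting triples $(x,y,w)$ with $w\in A(x,y)$ shows that the mean of $\alpha$ on $X\times Y$ is
\begin{equation}\label{mean}
\bar\alpha=p(d_1+d_2)+(1-p)(\bar d_1+\bar d_2).
\end{equation}
Thus $(1-p)(n-2)\le\bar\alpha\le k-1\le(n-4)/3$, and so $p>\frac23$.

\begin{lemma}\label{homog}
The graphs $\Delta_1$ and $\Delta_2$ are homogeneous.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat $\Delta_1$. An automorphism which maps a non-empty subset of $X$ into $X$ lies in $H$. So vertices of $X$ which are $j$-exchangeable in $\Ga$ are $j$-exchangeable in $\Delta_1$. Since any two vertices of $X$ are near, $\Delta_1$ is $2$-homogeneous by Lemmas~\ref{descent} and~\ref{global}.

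Let $k\le4$. By \eqref{mean}, $\min\{d_1,\bar d_1\}+\min\{d_2,\bar d_2\}\le\bar\alpha$. If $G$ is intransitive, then $\bar\alpha\le2$ by (F3). If $G$ is transitive, then the two summands are equal and $\bar\alpha\le3$. So $\Delta_1$ or its complement is $2$-homogeneous of valency at most $2$. Such a graph is $s\K_b$ with $b\le3$, $\C_4$ or $\C_5$, and is homogeneous.

Let $k\ge5$. By Lemmas~\ref{descent} and~\ref{global} and Theorem~\ref{known}(2), it suffices to show that $\alpha(u,v)\ge k+3$ for distinct $u,v\in X$. If $G$ is intransitive, then (F3) and Lemma~\ref{triple}, applied with a vertex of $Y$, give $\alpha(u,v)\ge n-2-2(k-2)\ge k+3$. If $G$ is transitive, then $d_1=d_2$, and we may assume that $d_2>0$, since edgeless graphs are homogeneous. As $p>\frac12$, the vertices $u,v$ have a common neighbour $w\in Y$, and $w$ has a neighbour $y\in Y$. Lemma~\ref{triple} for $u,v,y$ gives $\alpha(u,v)\ge n-2(k-1)\ge k+3$.
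\end{proof}

\begin{lemma}\label{join}
If $p=1$, then $\Ga$ is in one of Lines 1 and 3--6.
\end{lemma}

\begin{proof}
Here $\Ga=\Delta_1\vee\Delta_2$ and $d_1+d_2\le(n-4)/3$, so $3d_i+2\le n_i$ for some $i$. If $n_i\le2$, then equality holds, and the other side satisfies the same inequality and has at least five vertices. So we may assume that $3d_2+2\le n_2$ and $n_2\ge3$. By Theorem~\ref{known}(2), $\Delta_2=s\K_b$ with $s\ge3$. The lines listed cover every homogeneous graph $\Delta_1$.
\end{proof}

\begin{lemma}\label{deleted}
If $p<1$, then $\Ga$ is in one of Lines 2, 7 and 8.
\end{lemma}

\begin{proof}
Let $B(v)$ be the set of non-neighbours of $v$ on the other side. It is non-empty and contains less than a third of that side, so $n_1,n_2\ge4$. Also $1-p\ge1/\min\{n_1,n_2\}\ge2/n$, whence $\bar\alpha\ge2(n-2)/n>1$ and $k\ge3$.

For $u,v$ on the same side, Lemma~\ref{triple} gives $\alpha(u,v)\ge n-2-2(k-1)\ge k+1$, so $u,v$ are $3$-exchangeable. The $3$-sets $T+u$ and $T+v$ meet $X$ in the same number of vertices, so an automorphism mapping one to the other cannot interchange the sides. Thus $u,v$ are $3$-exchangeable under $H$. By Lemma~\ref{descent} with $\ell=3$, they are also $2$-exchangeable under $H$. We obtain the following statements, and their analogues with the sides interchanged.
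\begin{itemize}
\item[(a)] For $x\in X$, the group $H_x$ is transitive on $B(x)$ and on $Y\setminus B(x)$.
\item[(b)] For distinct $x,x'\in X$, the group $H_{\{x,x'\}}$ is transitive on $Y\setminus(B(x)\cup B(x'))$.
\end{itemize}

By (a), the number of edges between $B(x)$ and $Y\setminus B(x)$ is divisible by $|Y\setminus B(x)|$. This excludes $\Delta_2=\C_5$, where $|B(x)|=1$ and there are $2$ such edges. It also excludes $\Delta_2=\K_3\square\K_3$, where either $|B(x)|=1$ and there are $4$ such edges, or $|B(x)|=2$ and there are $6$ or $8$. So $\Delta_2$ is $s\K_b$ or $\K_{s[b]}$ with $s\ge2$, where we take $b=1$ if $\Delta_2$ is complete or edgeless. Its blocks $Y_1,\dots,Y_s$ are permuted by $H$. Similarly, $\Delta_1$ is $r\K_a$ or $\K_{r[a]}$, with $r\ge2$ and blocks $X_1,\dots,X_r$. Transitivity on each side, together with $2$- and $3$-exchangeability under $H$, gives:
\begin{itemize}
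\item[(c)] On each side, $H$ is transitive on the pairs, and on the triples, of vertices lying in distinct blocks.
\end{itemize}

\noindent{\bf Claim.} \emph{Each $B(v)$ is a union of blocks.}

Suppose that some block meets both $B(x)$ and $Y\setminus B(x)$, where $x\in X$. By (a) and transitivity on $X$, there is $c$ with $0<c<b/3$ such that $|B(x)\cap Y_i|=c$ for all $x\in X$ and all $i$. Let $M_i$ be the $X\times Y_i$ incidence matrix of the relation $y\in B(x)$. For any $x,x'\in X$, every block contains a vertex outside $B(x)\cup B(x')$. So by (b), $|B(x)\cap B(x')\cap Y_i|$ does not depend on $i$. Hence $M_1M_1^{\mathsf T}=M_2M_2^{\mathsf T}$; call this matrix $N$.

By (c), $M_1^{\mathsf T}M_2=\nu J$ for some $\nu$, where $J$ denotes an all-one matrix. Therefore $N^2=\nu c^2J$. As $N$ is real and symmetric, it has rank at most $1$, and so does $M_1$. All rows of $M_1$ are then equal, so $B(y)=X$ for some $y\in Y_1$, a contradiction. The Claim follows by symmetry.

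\smallskip
Non-adjacency between the sides is thus described by an $r\times s$ zero-one matrix $M$ indexed by the blocks, with constant row sums and constant column sums. We apply the standard argument that symmetric $3$-designs are trivial. By (c), distinct rows of $M$ have a constant inner product, and the rows are not all equal. So $MM^{\mathsf T}$ is a positive multiple of $I$ plus a non-negative multiple of $J$, and the rows are independent. The same holds for the columns. Hence $r=s$, and all rows and columns have the same sum $\kappa$, with $1\le\kappa<s/3$.

Suppose that $\kappa\ge2$. Keep the $\kappa$ rows with an entry $1$ in the first column, and delete that column. By (c), the $s-1$ remaining columns have a constant sum, which is positive as $\kappa\ge2$, and a constant pairwise inner product. They are not all equal, since $M$ has no all-one row. So they are independent, and $s-1\le\kappa<s/3$, which is absurd.

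Hence $\kappa=1$ and $s\ge4$, and we may number the blocks so that $X_i$ is joined to $Y_j$ exactly when $i\ne j$. If $\Delta_1=\K_{s[a]}$ and $\Delta_2=\K_{s[b]}$, then \eqref{mean} gives $\bar\alpha\ge(1-1/s)^2n>n/3$, which is false. So, interchanging the sides if necessary, $\Delta_2=s\K_b$ and $\Ga=\Delta_1*\Delta_2$.
\end{proof}

Lemmas~\ref{join} and~\ref{deleted} together prove Proposition~\ref{sides}.

\section{The graphs in Table~\ref{tab}}\label{sec:table}

Let $\Ga$ be the join or deleted join of $\Delta_1=\Ga[X]$ and $\Delta_2=\Ga[Y]=s\K_b$ in a line of Table~\ref{tab}, and assume that $n>3k$.

\begin{proposition}\label{threshold}
\leavevmode
\begin{itemize}
\item[\rm(1)] If $k\ge k_0$, then $\Ga$ is exactly $k$-set-homogeneous.
\item[\rm(2)] If Hypothesis~\ref{hyp} holds and $X,Y$ are the sides of Proposition~\ref{reduction}, then $k\ge k_0$.
\end{itemize}
\end{proposition}

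Two observations are used throughout the proof. First, an isomorphism between induced subgraphs which \emph{preserves the sides}, mapping vertices of $X$ into $X$ and vertices of $Y$ into $Y$, extends to an automorphism. For a join this holds because $\Delta_1$ and $\Delta_2$ are homogeneous. For a deleted join, the sides and adjacency determine whether two vertices lie in the same set $X_i\cup Y_i$, so the isomorphism extends to an element of $(\mathrm S_a\times\mathrm S_b)\wr\mathrm S_s$.

Secondly, in Lines 1 and 2 some automorphism interchanges $X$ and $Y$. In the other lines $\Delta_1\not\cong\Delta_2$. In part (2), the sides are then the orbits of $G$, and $\alpha\le k-2$ on $X\times Y$ by (F3).

\subsection{Line 1}
Here $\alpha=2b-2$ on $X\times Y$, which proves (2). Let $|S|=k\ge2b-1$. In the complement of $\Ga$, each of $S\cap X$ and $S\cap Y$ is either a coclique of size at most $b$, or connected with an edge. If one of them has an edge, then the components on $S$ determine the unordered partition $\{S\cap X,S\cap Y\}$. Otherwise $k\in\{2b-1,2b\}$, and the two parts have sizes $b$ and $k-b$. In both cases $\Ga[S]$ determines the orbit of $S$, proving (1).

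\subsection{Lines 3--6}
The complement of $\Ga$ is the disjoint union of the complements $\Sigma_1$ and $\Sigma_2=\K_{s[b]}$ of $\Delta_1$ and $\Delta_2$. Below, $\cup$ denotes disjoint union, embeddings are induced, and the null graph is allowed. A \emph{conflict} is a quadruple $(C_1,C_2,P,Q)$ of graphs such that $P\not\cong Q$, and $C_i\cup P$ and $C_i\cup Q$ both embed in $\Sigma_i$ for $i=1,2$. Its \emph{order} is $|C_1|+|C_2|+|P|+|Q|$.

There are two isomorphic induced subgraphs of order $k$ with no side-preserving isomorphism if and only if there is a conflict of order $k$. Indeed, on cancelling common components, the two subgraphs have parts $(C_1\cup P,\,C_2\cup Q)$ and $(C_1\cup Q,\,C_2\cup P)$ on the two sides.

We name $P$ and $Q$ so that $|P|\ge|Q|$, and so that $P$ has an edge if $|P|=|Q|$. Deleting a vertex from $C_1$, $C_2$ or $Q$, or from $P$ when the other three are null and $|P|\ge2$, gives another conflict. So the orders of conflicts form an initial interval, and it suffices to show that the largest order is $k_0-1$.

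Every induced subgraph of $\Sigma_2$ is either edgeless of order at most $b$, or connected and complete multipartite. Suppose that $P$ is edgeless. Then $|Q|<|P|$ and $|C_2|+|P|\le b$. Each vertex of $\Sigma_1$ has $d_1$ non-neighbours, where $d_1$ is the valency of $\Delta_1$, so $|C_1|+|P|-1\le d_1$. Hence the order is at most $d_1+b$, and this value is attained with $P=\K_1$ and $Q$ null.

Suppose now that $P$ has an edge. Then $P$ is connected and complete multipartite, and $C_2$ is null. For given $C_1$ and $P$, the order $|C_1|+2|P|-1$ is attained by deleting a vertex of $P$ to form $Q$. A larger order requires $|Q|=|P|$. We find the largest order in each line.

\smallskip
\noindent\underline{Line 3}: $\Sigma_1=\K_{r[a]}$ and $d_1=a-1$. Here $C_1$ is null, and $P$ and $Q$ embed in $\K_{\rho[c]}$, where $\rho=\min\{r,s\}$ and $c=\min\{a,b\}$. If $r\ge2$, the largest order is $2\rho c-1$. If $r=1$, no such $P$ exists, and $2\rho c-1\le d_1+b$.

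\smallskip
\noindent\underline{Line 4}: $\Sigma_1=r\K_a$ and $d_1=(r-1)a$. Here $P=\K_i$ with $2\le i\le\min\{a,s\}$, and the largest $C_1$ has order $(r-1)a$. If $|Q|=|P|$, then $Q=i\K_1$ and $|C_1|\le(r-2)a$, which gives no increase. The largest order is $(r-1)a+2\min\{a,s\}-1$.

\smallskip
\noindent\underline{Line 5}: $\Sigma_1=\C_5$ and $d_1=2$. Either $P=\K_2$ and $|C_1|\le1$, or $b\ge2$, $P=\K_{1,2}$ and $C_1$ is null. If $|Q|=|P|$, then $P=\K_2$, $Q=2\K_1$ and $C_1$ is null. The largest order is $4$ if $b=1$, and $5$ otherwise.

\smallskip
\noindent\underline{Line 6}: $\Sigma_1\cong\K_3\square\K_3$ and $d_1=4$. Here $P$ is $\K_2$, $\K_3$, $\K_{1,2}$ or $\C_4$, and the largest $C_1$ has order $2$, $0$, $1$ or $1$, respectively. If $b=1$, then $P$ and $Q$ are cliques of different orders, and the largest order is $5$. Let $b\ge2$. The only graph of order $4$ which embeds in both $\Sigma_1$ and $\Sigma_2$ is $\C_4$. So $P=\C_4$ gives largest order $8$, and the other choices give at most $7$.

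\smallskip
In each line, the maximum of this value and $d_1+b$ is $k_0-1$, as required.

\subsection{Lines 2 and 7}
Put $a=b$ in Line 2, and let $c=\min\{a,b\}$. For $x\in X_1$ and $y\in Y_2$ we have $\alpha(x,y)=2a+2b-2$. So in part (2), $k\ge4b-1$ in Line 2, and $k\ge2a+2b$ in Line 7. Suppose that $k<2sc$ in Line 7. An induced copy of $s\K_c*s\K_c$ contains a $k$-set $S$ with $|S\cap X|\ne|S\cap Y|$. Its image under the symmetry interchanging the sides of this copy induces an isomorphic subgraph, but is not equivalent to $S$. This proves (2).

Let $|S|=k\ge k_0$. Then $S$ meets at least three blocks. Let $S_0$ be the bipartite graph on the blocks met by $S$, in which $X_i$ is adjacent to $Y_j$ when $i\ne j$.

Suppose that $S_0$ has a component $\{X_i,Y_j\}$. Then $S\subseteq X_i\cup X_j\cup Y_i\cup Y_j$, and $\Ga[S]$ is a disjoint union of two cliques. Moreover, $S$ is the whole of these four blocks, or $a=b$ and $S$ omits just one of their vertices. The $k$-sets of this form are all equivalent.

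Otherwise, the non-empty intersections of $S$ with blocks are the classes of vertices with equal closed neighbourhoods in $\Ga[S]$. There are at least three classes, so $\Ga[S]$ is not a disjoint union of two cliques. Thus any isomorphism $\phi\colon S\to S'$ induces an isomorphism $S_0\to S_0'$. There are three possibilities for $S_0$:
\begin{itemize}
\item it is connected;
\item it is edgeless, and then it lies on one side;
\item it is a star with at least two leaves together with one isolated vertex, and this vertex lies on the side of the leaves.
\end{itemize}
To see that there are no others, note that if $S_0$ contains a path $Y_j,X_i,Y_l$, then only $Y_i$ can lie outside the component of that path, and in that case $X_i$ is the only $X$-block of $S_0$. The same holds with the sides interchanged.

In each case $\phi$ preserves or interchanges the sides, which proves (1) for Line 2. If $\phi$ interchanges the sides in Line 7, then $S$ and $S'$ meet each block in at most $c$ vertices. As $k\ge2sc$, they meet each block in exactly $c$ vertices, and so they are equivalent.

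\subsection{Line 8}
For $x\in X_1$ and $y\in Y_2$ we have $\alpha(x,y)=(s-2)a+2b-1$, which proves (2).

Let $k\ge k_0$. From $s(a+b)>3k_0$ we get $(s-6)b>(2s-6)a+3$, so $s>6$ and $b>2a$. We work in the complement $\Sigma$ of $\Ga$. There $Y$ induces $\K_{s[b]}$, and every vertex of $X_i$ has closed neighbourhood $X_i\cup Y_i$.

Let $\phi\colon S\to S'$ be an isomorphism between subgraphs of order $k$. We may assume that $|S\cap Y|\ge|S'\cap Y|$. Put $U=\phi(S\cap Y)$. Then
\[
|U|\ge k-sa\ge2b-2a+1\ge b+2,
\]
so $\Sigma[U]$ is connected and complete multipartite, with parts of size at most $b$. If $U\subseteq Y$, then $\phi$ preserves the sides and we are done. So let $x\in U\cap X_i$.

Suppose that $U\subseteq X_i\cup Y_i$. Then $U$ contains two vertices of $X_i$. Their preimages lie in $Y$ and have equal closed neighbourhoods in $\Sigma[S]$. So they lie in distinct blocks $Y_j$ and $Y_l$, and $S$ misses $X_j\cup X_l$. This gives $k\le(s-2)a+|U|\le(s-2)a+a+b<k_0$, a contradiction.

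Hence there is $w\in U\setminus(X_i\cup Y_i)$. It is not adjacent to $x$, so the preimages of $x$ and $w$ lie in one block of $Y$. Therefore $x$ and $w$ have the same neighbours in $S'$. As $w$ has no neighbour in $X_i$, we get $S'\cap X_i=\{x\}$. These neighbours thus form a non-empty subset of $Y_i$. It follows that $w\in Y_j$ for some $j\ne i$, and that
\[
S'\subseteq\{x\}\cup Y_i\cup Y_j\cup\bigcup_{l\ne i,j}X_l.
\]
The right-hand side has size $k_0$, so equality holds, and $|U|\ge|S'\cap Y|=2b$. Now $U$ lies in the component $\{x\}\cup Y_i\cup Y_j\cong\K_{b,b+1}$ of $\Sigma[S']$, and contains no coclique of size $b+1$. So $U$ omits exactly one vertex $w'$ of this component, and $w'\in Y_j$. The transposition $(x\ w')$ is an automorphism of $\Sigma[S']$, and its composite with $\phi$ preserves the sides. This proves (1), and completes the proof of Proposition~\ref{threshold}.

\section{Vertex-primitive graphs and the sharpness of the bounds}\label{sec:prim}

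\begin{proof}[Proof of Theorem~\ref{prim}]
Let $\Ga$ be vertex-primitive and exactly $k$-set-homogeneous, with $2\le k\le(\frac12-\varepsilon)n$ and $n\ge6/\varepsilon$. Call a pair \emph{remote} if $\alpha(u,v)\le k+2$. If there is no remote pair, then $\Ga$ is $\min\{k,5\}$-homogeneous by Lemmas~\ref{descent} and~\ref{global}, and hence $k$-homogeneous. So we assume that a remote pair $\{x,y\}$ exists, and bound $n$ in terms of $\varepsilon$.

The remote pairs form a $G$-invariant graph, with adjacency matrix $F$ and valency $f$, say. Let $w\notin A(x,y)\cup\{x,y\}$. Then $x\in A(w,y)$ or $y\in A(w,x)$; suppose the former. If $\{w,y\}$ is not remote, then $\{x,w\}$ is equivalent to $\{x,y\}$ by Lemma~\ref{descent}. So every vertex outside $A(x,y)$ is remote from $x$ or from $y$. Hence $2f\ge n-k-2\ge n/2$.

Let $E$ be the Seidel matrix of $\Ga$, with entries $0$ on the diagonal, $-1$ on edges and $1$ on non-edges. Then $E^2$ is positive semidefinite, with diagonal entries $n-1$. For a remote pair,
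\[
(E^2)_{uv}=2\alpha(u,v)-(n-2)\le-\varepsilon n.
\]
If $q$ vertices are pairwise remote, then $q(n-1)-q(q-1)\varepsilon n\ge0$, so $q<1+1/\varepsilon$. By Lemma~\ref{descent}, the other ends of pairwise inequivalent edges at $x$ are pairwise remote, and the same holds for non-edges. So $G$ has at most $t=\lfloor2+2/\varepsilon\rfloor$ orbits on $2$-subsets.

Let $\tau$ be the least eigenvalue of $F$, and $m$ its multiplicity. Since $F-\tau I$ and $E^2$ are positive semidefinite,
\[
\tau n(n-1)\le\tr(E^2F)\le-\varepsilon n^2f,
\]
and so $\tau\le-\varepsilon f$. From $m\tau^2\le\tr F^2=nf$ and $f\ge n/4$, we obtain $m\le4/\varepsilon^2$.

Let $\pi_v$ be the orthogonal projection of the basis vector of $v$ onto the $\tau$-eigenspace. The map $v\mapsto\pi_v$ commutes with $G$. It is not constant, since the $\pi_v$ span the eigenspace and have sum zero. By primitivity it is injective. So the $\pi_v$ are $n$ distinct points on a sphere centred at the origin of $\mathbb R^m$, and their mutual inner products form a set $\Theta$ of size at most $t$.

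We finish with the polynomial argument of Delsarte, Goethals and Seidel~\cite{DGS}. The polynomial $\prod_{\theta\in\Theta}(\langle\pi_v,\xi\rangle-\theta)$ in $\xi\in\mathbb R^m$ vanishes at $\pi_u$ exactly when $u\ne v$. These $n$ polynomials of degree at most $t$ are therefore independent. Hence $n\le\binom{m+t}{t}$, which is bounded in terms of $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{sharp}]
(1) By Whitney's theorem~\cite{Whitney}, connected graphs with isomorphic non-null line graphs are isomorphic, unless they are $\K_3$ and $\K_{1,3}$. No subgraph of $\K_6$ with five edges has a component $\K_{1,3}$. So two such subgraphs with isomorphic line graphs are equivalent under $\mathrm S_6$.

The graph $\K_3\square\K_m$ is the line graph of $\K_{3,m}$. Let $R,R'$ be subgraphs of $\K_{3,m}$ with $m+1$ edges, no isolated vertices and isomorphic line graphs. By Whitney's theorem there is an isomorphism $\psi\colon R\to R'$. Suppose that $\psi$ interchanges the two parts of $\K_{3,m}$ on a component $C$. Then $C$ has at most three vertices in each part. If it has three in some part, then $C$ or $\psi(C)$ contains the small part of $\K_{3,m}$, so $R$ is connected and $m+1\le9$, which is false.

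If $C\cong\K_{1,2}$, we may assume by symmetry that $C$ has two vertices in the small part. The rest of $R$ is then a star with $m-1$ edges, and $R'$ needs $(m-1)+2$ vertices in the large part, which is impossible. So $C$ is $\K_2$, a path with four vertices, or $\C_4$. Each of these has an automorphism interchanging its parts. Thus $\psi$ can be chosen to preserve the parts, and then it extends to an element of $\mathrm S_3\times\mathrm S_m$.

These examples have $k\ge5$, are not homogeneous, and have order other than $16$ and $27$. They are connected with connected complement, so they are not joins, up to complement. They contain no two vertices with $\alpha=n-2$, and no clique or coclique of size $n/2$. A deleted join contains the former if $a>1$ or $b>1$, and the latter if $a=b=1$. So the examples are not deleted joins either, up to complement.

(2) Take the non-zero vectors of a non-degenerate symplectic space of dimension $2m$ over $\GF(2)$, and join orthogonal vectors. The group $\mathrm{Sp}_{2m}(2)$ is primitive on the vertices. Let $k=2^{2m-1}-1$. A $k$-set either spans the space, or consists of the non-zero vectors of a hyperplane. The rank of its Gram matrix, which depends only on the induced subgraph, distinguishes the two cases. All hyperplanes are equivalent. An isomorphism between spanning sets preserves the form, and so extends to a linear isometry. Hence the graph is exactly $k$-set-homogeneous. As $k\ge7$, it is not $k$-homogeneous, by Theorem~\ref{known}(2).
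\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

The graphs in part (1) are exactly $k$-set-homogeneous by definition, those in part (2) by Lemma~\ref{sporadic}, and those in part (3) by Proposition~\ref{threshold}(1).

Conversely, assume Hypothesis~\ref{hyp}. If there is no far pair, then (1) or (2) holds up to complement, by Proposition~\ref{nofar}. Otherwise, Proposition~\ref{reduction} provides a $G$-invariant partition into two sides, so $\Ga$ is not vertex-primitive. By Proposition~\ref{sides}, $\Ga$ is in Table~\ref{tab} up to complement, and $k\ge k_0$ by Proposition~\ref{threshold}(2). Finally, if $\Ga$ is vertex-transitive, then the two sides induce isomorphic graphs, which happens only in Lines 1 and 2. \qed

\end{document}
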